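\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rmk}{Remark}[section]

\begin{document}

\title[Continued fractions for the $(3,n,\infty)$ triangle groups]{A short treatment of continued fractions for the $(3,n,\infty)$ triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Calta and Schmidt that their continued fractions for the $(3,n,\infty)$ triangle groups converge, satisfy a sharp Borel-type inequality, and are ergodic. Once their planar region is cut into horizontal strips, its dynamics fits in one small table. The Borel-type inequality is read from this table, and a single length estimate gives both exponential convergence and exactness. We also reprove their transcendence criterion, without modular embeddings.
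\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Continued fractions attached to Fuchsian groups are a natural tool for studying flow directions on the lattice surfaces of W.~Veech \cite{V}. For signature $(2,n,\infty)$ one has the fractions of D.~Rosen \cite{R}. For signature $(3,n,\infty)$, realized by the surfaces of C.~Ward \cite{W}, an algorithm $f=f_n$ was found by K.~Calta and T.~A.~Schmidt \cite{CS}.

Their analysis begins with the natural extension of a slower map of infinite invariant measure, with separate calculations for even and odd $n$, and induces to a planar region $\Gamma$ for $f$. Convergence is proved by returning to the slow map. Ergodicity requires a second inducing and the verification of Adler's conditions, after \cite{BKS}. The approximation constant is studied through equidistribution and a family of periodic orbits, in the spirit of \cite{KSS}. Later, Calta, Kraaikamp and Schmidt \cite{CKS} gave a general criterion for deducing ergodicity from a planar extension. That criterion takes the planar region as given, and does not address approximation constants.

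Here we work with $f$ alone. We describe $\Gamma$ by horizontal strips, whose corners come from moving three points by the rotation of order $n$. All the required orderings then follow from the order of those three points. We use no slow map, inducing, parity distinction, expansion estimate or theory of natural extensions. Beyond calculus and basic measure theory, the proof of Theorem~\ref{t:main} needs only the Lebesgue density theorem.

Several ingredients are borrowed. The map, the region and the blocks of digits used for sharpness are those of \cite{CS}, and planar maps of this kind go back to Nakada, Ito and Tanaka \cite{NIT}. Deducing ergodicity and exactness from bounded distortion is the classical method of R\'enyi \cite{Re} and Rohlin \cite{Roh}; see Ito and Yuri \cite{IY} for maps whose cylinders have finitely many images. We include the few lines that this takes.

\subsection{Main results}

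Fix $n\ge4$, and put $\lambda=2\cos(\pi/n)$, $\tau=1+\lambda$ and $\mathbb I=[-\tau,0)$. The map $f$, the $f$-irrational points and the approximants $p_m/q_m$ are defined in Section~\ref{s:back}. Write
\[\Theta_m=\Theta_m(x)=q_m^2\,|x-p_m/q_m|.\]
Let $\nu$ be the normalized marginal on $\mathbb I$ of the measure $d\mu=(1+xy)^{-2}dx\,dy$ on the region $\Gamma$ of Definition~\ref{d:Gamma}.

\begin{Thm}\label{t:main}
Let $n\ge4$.
\begin{itemize}
\item[(i.)] There is $\rho<1$ such that $|x-p_m/q_m|\le\tau\rho^m$ for all $f$-irrational $x$ and all $m\ge0$. In particular $p_m/q_m\to x$.
\item[(ii.)] For all $f$-irrational $x$ and all $m\ge0$,
\[\min\{\Theta_m,\dots,\Theta_{m+n-1}\}\le\tau .\]
Some $f$-irrational $x$ has $\liminf_m\Theta_m=\tau$. Thus $\tau$ cannot be lowered, however many consecutive coefficients are used.
\item[(iii.)] The measure $\nu$ is an $f$-invariant probability measure, equivalent to Lebesgue measure. With respect to it $f$ is exact, and hence ergodic.
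\end{itemize}
\end{Thm}

This contains Theorem~1 of \cite{CS}, which asserts convergence, ergodicity, and the sharp bound $\tau$ for $n+1$ consecutive coefficients. (That $n$ coefficients suffice is implicit there.) The same estimates also give their Theorem~2.

\begin{Thm}\label{t:transc}
Let $d=[\mathbb Q(\lambda):\mathbb Q]$. An $f$-irrational $\xi\notin\mathbb Q(\lambda)$ is transcendental whenever
\[\limsup_{m\to\infty}\frac{\log\log q_m}{m}>\log(2d-1).\]
\end{Thm}

\section{Background}\label{s:back}

\subsection{The groups}
Matrices act by fractional linear transformations. Let $\mathcal W$ be the group generated by
\[
A=\begin{pmatrix}1&\tau\\0&1\end{pmatrix},\qquad
B=\begin{pmatrix}\lambda&1\\-1&0\end{pmatrix},
\]
and let $W=A^{-1}B^{-1}ABA$, a parabolic element fixing $-\tau$. The numbers $s_j=\sin(j\pi/n)/\sin(\pi/n)$ satisfy $s_0=0$, $s_1=1$, $s_{j+1}=\lambda s_j-s_{j-1}$ and $s_{n-j}=s_j$. By induction,
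\begin{equation}\label{e:powers}
B^j=\begin{pmatrix}s_{j+1}&s_j\\-s_j&-s_{j-1}\end{pmatrix},\qquad
W^j=\begin{pmatrix}1+j\tau^2&j\tau^3\\-j\tau&1-j\tau^2\end{pmatrix}.
\end{equation}
In particular $B^n=-\mathrm{Id}$ and $s_j^2-s_{j-1}s_{j+1}=1$.

\subsection{The interval map $f$}
For $k,j\ge1$ let $M_k=A^{1-k}B$ and $M_{-j}=W^j$. Thus $M_k\cdot x=1-k\tau-1/x$. The points $W^{-j}\cdot0=-\tau+\tau/(1+j\tau^2)$ decrease to $-\tau$; put $\varepsilon_0=W^{-1}\cdot0$. The intervals
\[
\Delta_{-j}=[\,W^{-j-1}\cdot0,\;W^{-j}\cdot0\,)\quad(j\ge1),\qquad
\Delta_1=[\,\varepsilon_0,-1/\lambda\,),
\]
\[
\Delta_k=\Big[\,\frac1{1-(k-1)\tau},\;\frac1{1-k\tau}\,\Big)\quad(k\ge2)
\]
partition $(-\tau,0)$.

\begin{Def}
For $x\in\Delta_k$, set $f(x)=M_k\cdot x$ and call $k$ the \emph{digit} of $x$. A point of $\mathbb I$ is \emph{$f$-irrational} if its orbit never meets $-\tau$.
\end{Def}

All but countably many points are $f$-irrational. Each branch of $f$ is increasing, and
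\begin{equation}\label{e:images}
f(\Delta_{-j})=[\varepsilon_0,0),\qquad f(\Delta_1)=[B\cdot\varepsilon_0,0),\qquad f(\Delta_k)=\mathbb I\quad(k\ge2).
\end{equation}

\subsection{Approximants and the planar map}
Let $k_m$ be the digit of $f^{m-1}(x)$. The approximant $p_m/q_m$, with $q_m\ge0$, is defined by the top row of
\[
P_m=M_{k_m}\cdots M_{k_1}=\pm\begin{pmatrix}q_m&-p_m\\-q'_m&p'_m\end{pmatrix},\qquad P_0=\mathrm{Id}.
\]
Put $N_k\cdot y=-1/(M_k\cdot(-1/y))$, and let
\[\mathcal T(x,y)=(M_k\cdot x,\,N_k\cdot y)\qquad\text{for }x\in\Delta_k .\]
In the coordinates $x$ and $z=-1/y$, a branch of $\mathcal T$ applies the same M\"obius map to both variables, and $d\mu=(x-z)^{-2}dx\,dz$. Hence each branch preserves $\mu$. Also,
\[(t_m,v_m):=\mathcal T^m(x,0)=\big(f^m(x),\,-1/(P_m\cdot\infty)\big)=\big(f^m(x),\,q'_m/q_m\big).\]
We will see that $v_m$ is finite and $1+t_mv_m>0$. So $q_m>0$, and from $x=(p'_mt_m+p_m)/(q'_mt_m+q_m)$ we get $\Theta_m=-t_m/(1+t_mv_m)$. That is,
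\begin{equation}\label{e:theta}
1/\Theta_m=-1/t_m-v_m .
\end{equation}

\section{The planar region for the Ward examples}

\subsection{Rotating three points}
The map $B\cdot x=-\lambda-1/x$ is increasing on the negative axis, and the points $c_j=B^j\cdot\infty=-s_{j+1}/s_j$ satisfy
\[-\infty=c_0<c_1=-\lambda<\dots<c_{n-2}=-1/\lambda<c_{n-1}=0.\]
Consider the three points
\[\phi_0=-\tau,\qquad \varepsilon_0=-\tau+\frac{\tau}{1+\tau^2},\qquad \eta_0=-\lambda-\frac1\tau ,\]
and let $\phi_j,\varepsilon_j,\eta_j$ be their images under $B^j$. Since $\tau>2$, we have $\phi_0<\varepsilon_0<-\tau+\frac12<\eta_0<c_1$. Therefore
\begin{equation}\label{e:order}
c_j<\phi_j<\varepsilon_j<\eta_j<c_{j+1}\qquad(0\le j\le n-2).
\end{equation}
To find the last of these points, note that $B^{n-2}$ acts as $B^{-2}$, and that $B^{-1}\cdot x=-1/(x+\lambda)$ sends $\eta_0$ to $\tau$ and $\varepsilon_0$ to $(\tau^2+1)/(\tau^2-\tau+1)=1-1/\eta_0$. Hence
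\begin{equation}\label{e:ends}
\eta_{n-2}=\frac1{1-2\tau},\qquad -\frac1{\varepsilon_{n-2}}=\tau-\frac1{\eta_0},\qquad M_2\cdot\varepsilon_{n-2}=\eta_1 .
\end{equation}
Thus $\Delta_1=[\varepsilon_0,c_{n-2})$ and $\Delta_2=[c_{n-2},\eta_{n-2})$, and the $f$-orbit of $\varepsilon_0$ is
\begin{equation}\label{e:orbit}
\varepsilon_0\mapsto\dots\mapsto\varepsilon_{n-2}\mapsto\eta_1\mapsto\dots\mapsto\eta_{n-2}\mapsto-\tau .
\end{equation}

For $0\le j\le n-2$ define heights
\[
L_{2j}=-\frac1{c_j}=\frac{s_j}{s_{j+1}},\qquad
L_{2j+1}=-\frac1{\phi_j}=\frac{s_j+s_{j+1}}{s_{j+1}+s_{j+2}},
\]
the last equality coming from $\phi_j=B^{j+1}\cdot1$. The heights increase by \eqref{e:order}, and $N_1\cdot L_i=L_{i+2}$. The first two and the last three are
\[L_0=0,\quad L_1=1/\tau,\qquad L_{2n-5}=\lambda-1/\tau,\quad L_{2n-4}=\lambda,\quad L_{2n-3}=\tau .\]
Finally, let $h_j=N_{-j}\cdot0=j\tau/(1+j\tau^2)$, which increases to $L_1$.

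\begin{Def}\label{d:Gamma}
Let $\Gamma$ be the union of the box $Z=[-\tau,\varepsilon_0)\times[0,h_1]$ and the strips
\[
\begin{aligned}
E_j&=[\varepsilon_j,0)\times[L_{2j},L_{2j+1}]&&(0\le j\le n-2),\\
F_j&=[\eta_j,0)\times[L_{2j-1},L_{2j}]&&(1\le j\le n-2).
\end{aligned}
\]
\end{Def}

\begin{Rmk}
This is the region of \cite{CS}. By \eqref{e:orbit}, our $\eta_j$ is their $\varepsilon_{n-2+j}$. By \eqref{e:order}, for $j\ge1$ the fiber of $\Gamma$ is $[0,L_{2j-1}]\cup[L_{2j},L_{2j+1}]$ over $[\varepsilon_j,\eta_j)$, and is $[0,L_{2j+1}]$ from $\eta_j$ up to $\varepsilon_{j+1}$ (up to $0$ if $j=n-2$). These are the fibers listed there. The arXiv version of \cite{CS} misprints $L_{2j-1}$ as $L_j$ in this list, and $W^{j(x)}$ as $g^{j(x)}$ in the definition of $f$.
\end{Rmk}

\subsection{Bijectivity of $\mathcal T$}

\begin{Prop}\label{p:table}
There is $\delta>0$ such that $\delta\le1+xy\le1$ on $\Gamma$. The map $\mathcal T$ sends every point of $\Gamma$ with $x\ne-\tau$ into $\Gamma$, and is a bijection of $\Gamma$ up to null sets.
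\end{Prop}

\begin{proof}
On each of $Z$, $E_j$, $F_j$, the function $1+xy$ is least at the upper left corner. Its values there are $1/(1+\tau^2)$, $1-\varepsilon_j/\phi_j$ and $1-\eta_j/c_j$, all positive by \eqref{e:order}.

By \eqref{e:order} again, the middle column below lists exactly the parts of $\Gamma$ lying over the intervals $\Delta_k$.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|l}
\text{digit}&\text{part of }\Gamma&\text{image under }\mathcal T\\\hline
1&E_j\cap\{x<c_{n-2}\},\ \ 0\le j\le n-3&E_{j+1}\\
1&F_j\cap\{x<c_{n-2}\},\ \ 1\le j\le n-3&F_{j+1}\\
2&[\varepsilon_{n-2},\eta_{n-2})\times[\lambda,\tau]&F_1\\\hline
k\ge3&\Delta_k\times[0,\tau]&\mathbb I\times\big[\frac1{k\tau-1},\frac1{(k-1)\tau-1}\big]\\
2&\Delta_2\times[0,\lambda-1/\tau]&\mathbb I\times\big[\frac1{2\tau-1},h_1\big]\\
-j&\Delta_{-j}\times[0,h_1]&[\varepsilon_0,0)\times[h_j,h_{j+1}]
\end{array}
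\]
The first two rows hold by the construction of the strips. The next three follow from \eqref{e:images}, \eqref{e:ends} and $N_k\cdot y=1/(k\tau-1-y)$. In the last row, $N_{-j}\cdot h_1=N_{-j-1}\cdot0=h_{j+1}$, and the pole $(1+j\tau^2)/(j\tau^3)$ of $N_{-j}$ exceeds $h_1$.

The upper three rows produce each strip other than $E_0$ exactly once. The images in the lower three rows stack up from height $0$ to height $L_1$, and tile $Z\cup E_0$ up to a null set.
\end{proof}

Two consequences are immediate. First, $\mathbb I\times\{0\}\subset\Gamma$, so all points $(t_m,v_m)$ lie in $\Gamma$; this justifies \eqref{e:theta}. Second, $\mu(\Gamma)$ is finite and $\mathcal T$ preserves $\mu$ on $\Gamma$. Projecting to the first coordinate, \emph{$\nu$ is an $f$-invariant probability measure}. It is equivalent to Lebesgue measure because $\Gamma\supset\mathbb I\times[0,h_1]$.

\section{Ergodicity and Diophantine properties from the planar region}

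Write $|U|$ for the Lebesgue measure of a set $U$, and let $Y=[\eta_{n-2},0)=\bigcup_{k\ge3}\Delta_k$. For an $f$-irrational $x$, let $J_m=J_m(x)$ be the set of points whose first $m$ digits agree with those of $x$, and let $\psi_m(t)=P_m^{-1}\cdot t$.

\begin{Lem}\label{l:key}
We have $f^m(J_m)=[a,0)\supset Y$ for some point $a$ of the orbit \eqref{e:orbit}, and
\begin{equation}\label{e:deriv}
q_m^{-2}\le\psi_m'\le(\delta q_m)^{-2}\qquad\text{on }[a,0].
\end{equation}
The set $J_m$ is an interval with right endpoint $p_m/q_m$. With $\kappa=\delta^2/\tau$, every Borel set $U\subset Y$ satisfies
\begin{equation}\label{e:key}
|J_m\cap f^{-m}U|\ge\kappa\,|U|\,|J_m| .
\end{equation}
\end{Lem}

\begin{proof}
For $m=0$ take $a=-\tau$. If $[a,0)$ meets $\Delta_k$, the intersection is either $\Delta_k$ or the part of $\Delta_k$ from $a$ onwards. By \eqref{e:images} its image is $[a',0)$, where $a'$ is $-\tau$, $\varepsilon_0$, $\varepsilon_1$ or $f(a)$. The first claim follows by induction, since $\eta_{n-2}$ is the largest point of \eqref{e:orbit}.

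Next, $[a,0)\times\{v_m\}=\mathcal T^m(J_m\times\{0\})\subset\Gamma$ and $\psi_m'(t)=q_m^{-2}(1+tv_m)^{-2}$, so Proposition~\ref{p:table} gives \eqref{e:deriv}. Thus $J_m=\psi_m([a,0))$ is an interval ending at $\psi_m(0)=p_m/q_m$. Finally, $|J_m|\le\tau(\delta q_m)^{-2}$ and $|\psi_m(U)|\ge|U|\,q_m^{-2}$, which give \eqref{e:key}.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
The interval $J_{m+1}\subset J_m$ misses at least one of $f^{-m}\Delta_3$ and $f^{-m}\Delta_4$. Since $|\Delta_3|>|\Delta_4|$, inequality \eqref{e:key} gives $|J_{m+1}|\le\rho\,|J_m|$ with $\rho=1-\kappa|\Delta_4|$. Hence $|x-p_m/q_m|\le|J_m|\le\tau\rho^m$.
\end{proof}

\subsection{Ergodicity}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Only exactness remains. Let $X$ be a Borel set which, for every $m$, agrees up to a null set with $f^{-m}X_m$ for some Borel set $X_m$. Every invariant set is of this kind. We must show that $X$ or its complement is null.

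Otherwise, choose $f$-irrational Lebesgue density points $x$ of $X$ and $x'$ of $\mathbb I\setminus X$. Apply \eqref{e:key} at $x$ with $U=Y\setminus X_m$, and at $x'$ with $U=Y\cap X_m$. Adding the two results,
\[
\kappa\,|Y|\le\frac{|J_m(x)\setminus X|}{|J_m(x)|}+\frac{|J_m(x')\cap X|}{|J_m(x')|}.
\]
The intervals $J_m(x)$ and $J_m(x')$ shrink to $x$ and $x'$, so the right side tends to zero. This is a contradiction.
\end{proof}

\subsection{Runs of poor approximation are short}

The next two propositions make up Theorem~\ref{t:main}(ii).

\begin{Prop}
If $t_m$ has digit at least $2$, then $\Theta_m\le\tau$. For an $f$-irrational $x$, this happens at least once among any $n$ consecutive indices $m$.
\end{Prop}

\begin{proof}
Three rows of the table have digit at least $2$. On them, in the order listed, $-1/x-y$ is bounded below by
\[
(\tau-1/\eta_0)-\tau=1/|\eta_0|,\qquad (2\tau-1)-\tau=\lambda,\qquad \lambda-(\lambda-1/\tau)=1/\tau ,
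\]
where the first bound uses \eqref{e:ends}. Each is at least $1/\tau$, so \eqref{e:theta} gives $\Theta_m\le\tau$.

A point with negative digit enters $[\varepsilon_0,0)$ in one step. On $\Delta_1$ the map $f$ is $B$, which carries each $[c_j,c_{j+1})$ to the next. So after at most $n-2$ further steps the orbit is in $[c_{n-2},0)$, where the digits are at least $2$.
\end{proof}

\begin{Prop}
There is a point $x$ whose digits are the blocks $(-j,1,\dots,1,2)$, each with $n-3$ ones, for $j=1,2,3,\dots$ in turn. It satisfies $\liminf_m\Theta_m=\tau$.
\end{Prop}

\begin{proof}
The intervals $[c_i,\eta_i)$ lie in $\Delta_1$ for $1\le i\le n-3$, and $[c_{n-2},\eta_{n-2})=\Delta_2$. So $f^{n-2}$ maps $[c_1,\eta_1)$ onto $\mathbb I$ by $G=M_2B^{n-3}$. Since $[c_1,\eta_1]\subset f(\Delta_{-j})$, the map $g_j=(GW^j)^{-1}$ sends $[-\tau,0]$ continuously into $\Delta_{-j}\subset\mathbb I$. For $t\in\mathbb I$, the digits of $g_j(t)$ are the $j$th block followed by those of $t$. Take $x$ in the intersection of the nested compact intervals $g_1\cdots g_j([-\tau,0])$.

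Let $m=m(j)$ be the index with $k_m=-j$. Then $t_m\in G^{-1}\cdot\Delta_{-j-1}$, and $v_m\in[h_j,h_{j+1}]$ by the table. Hence $(t_m,v_m)\to(c_1,L_1)$ as $j\to\infty$. By continuity of the M\"obius maps for the digits $1$ and $2$, the points $(t_{m+i},v_{m+i})$, $0\le i\le n-2$, converge respectively to
\[(c_1,L_1),\ (c_2,L_3),\ \dots,\ (c_{n-2},L_{2n-5}),\ (-\tau,h_1).\]
At the last point $-1/x-y<1/\tau$. At $(c_i,L_{2i-1})$ its value is
\[L_{2i}-L_{2i-1}=\frac1{s_{i+1}(s_i+s_{i+1})}\le\frac1{1+\lambda}=\frac1\tau ,\]
because $s_1=s_{n-1}=1$ and $s_2,\dots,s_{n-2}\ge\lambda$. Equality holds for $i=n-2$. The indices $m(j)+i$ cover all positive integers, so \eqref{e:theta} gives $\limsup_m1/\Theta_m=1/\tau$.
\end{proof}

This completes the proof of Theorem~\ref{t:main}.

\section{Transcendence}

As in \cite{CS}, we follow the plan of Bugeaud, Hubert and Schmidt \cite{BHS}. It rests on the following result \cite[Chapter~4]{L}, in which $H(\alpha)$ is the largest absolute value of a coefficient of the minimal polynomial of $\alpha$ over $\mathbb Z$.

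\begin{Thm}[Roth--LeVeque]
Given a number field $K$, a real algebraic $\xi\notin K$ and $\epsilon>0$, there is $c>0$ such that $|\xi-\alpha|>c\,H(\alpha)^{-2-\epsilon}$ for all $\alpha\in K$.
\end{Thm}

To bound heights one must control Galois conjugates, for which \cite{CS} appeals to the theory of modular embeddings. We instead factor into nonnegative matrices. Bogomolny and Schmit \cite{BS} treated traces in Hecke groups by a direct argument of this type, and such a factorization for $(3,n,\infty)$ groups appears in the work of Panti \cite{P}. The first step below is the familiar Perron--Frobenius property of the numbers $s_j$.

\begin{Lem}\label{l:dom}
If $\alpha$ is an entry of an element of $\mathcal W$, then $|\sigma(\alpha)|\le|\alpha|$ for every embedding $\sigma$ of $\mathbb Q(\lambda)$.
\end{Lem}

\begin{proof}
The set $S=\{\alpha\in\mathbb Z[\lambda]:|\sigma(\alpha)|\le\alpha\}$ contains $0$ and $1$, and is closed under sums and products. Let $R$ be the maximum of $|\sigma(s_j)|/s_j$ for $1\le j\le n-1$; it is attained at some $j\le n/2$. Applying $\sigma$ to the identity $s_j^2=s_1+s_3+\dots+s_{2j-1}$ gives $R^2s_j^2\le Rs_j^2$. So $R\le1$, and $s_0,\dots,s_n\in S$.

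Put $C=-AB=\left(\begin{smallmatrix}1&-1\\1&0\end{smallmatrix}\right)$ and $D=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. As $C^3=B^n=-\mathrm{Id}$, each element of $\mathcal W$ is, up to sign, a word alternating between factors $B^j$ with $1\le j\le n-1$ and factors $C$ or $C^2$. Insert $D^2=\mathrm{Id}$ wherever a power of $C$ is followed by a power of $B$. Apart from a possible $D$ at either end, the word becomes a product of the matrices
\[
DB^j=\begin{pmatrix}s_{j+1}&s_j\\s_j&s_{j-1}\end{pmatrix},\qquad
CD=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad
C^2D=\begin{pmatrix}0&1\\1&1\end{pmatrix}.
\]
Its entries therefore lie in $\pm S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transc}]
Suppose that $\xi\notin\mathbb Q(\lambda)$ is algebraic and $f$-irrational, and fix $\epsilon>0$. Implied constants below do not depend on $m$.

Let $k=k_{m+1}$. Put $e=0$ if $k>0$, and $e=-\tau$ if $k<0$. The definition of $\Delta_k$ gives $|t_m-e|\le\tau/|k|$. Moreover $e$ lies in the interval $[a,0]$ of Lemma~\ref{l:key}, since $-\tau$ is the only point of \eqref{e:orbit} below $\varepsilon_0$. By \eqref{e:deriv}, the number $r=\psi_m(e)\in[-\tau,0]$ satisfies
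\[|\xi-r|\ll|k|^{-1}q_m^{-2}.\]

Write $r=p/q$ with $p=p_m+ep'_m$ and $q=q_m(1+ev_m)$. Then $0<q\le q_m$ and $|p|\le\tau q_m$. Up to sign, $(q,-p)$ is the top row of $P_m$ or of $AP_m$. By Lemma~\ref{l:dom}, the integer polynomial $\prod_\sigma(\sigma(q)z-\sigma(p))$ has Mahler measure at most $(\tau q_m)^d$. The minimal polynomial of $r$ divides it, so $H(r)\le(2\tau q_m)^d$. The Roth--LeVeque theorem now gives $|k|\ll q_m^{d(2+\epsilon)-2}$.

The entries of $M_k$ are $O(|k|)$, and $0\le q'_m\le\tau q_m$. Therefore
\[q_{m+1}\ll|k|\,q_m\ll q_m^{2d-1+d\epsilon}.\]
By \eqref{e:deriv}, $q_m^2\ge|Y|/|J_m|\to\infty$. So $q_{m+1}\le q_m^{2d-1+(d+1)\epsilon}$ for all large $m$. Iterating this and letting $\epsilon\to0$, we find $\limsup_m(\log\log q_m)/m\le\log(2d-1)$.
\end{proof}

\begin{Rmk}
The choice $e=-\tau$ replaces the estimate $|x-p_m/q_m|\ll1/(q_mq_{m+1})$ used in the arXiv version of \cite{CS}. That estimate is not uniform when $k_{m+1}=-j$, for then $\Theta_m>1$ while $q_{m+1}/q_m=1+j\tau^2(1-\tau v_m)$ grows linearly in $j$.
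\end{Rmk}

\end{document}
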